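\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\eps{\epsilon}
\def\tod{\overset{d}{\longrightarrow}}
\DeclareMathOperator\real{Re}
\DeclareMathOperator\var{Var}
\DeclareMathOperator\cov{Cov}
\DeclareMathOperator\PD{PD}
\DeclareMathOperator\PK{PK}
\DeclareMathOperator\gama{gamma}

\title{Euclidean random permutations without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elboim and Peled found the limiting cycle lengths of spatial random permutations on a Euclidean torus when the jump density is a centered Schwartz function. Under a mild boundedness condition, we prove that their theorems in dimensions one and two hold if and only if the jumps are centered with finite variance, and we determine what happens for other jumps. In the plane the classification is complete. Macroscopic cycles follow the Poisson--Dirichlet law unless the particle density is bounded and exactly one rational projection of the jump is centered with finite variance. In that case they follow the one-dimensional critical law, or an explicit oscillating modification of it. On the circle we treat all symmetric jumps and all jumps attracted to a strictly stable law. We show that zero mean alone does not suffice there, and that a drift produces infinitely many transitions.
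\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the cycle structure of spatial random permutations in Euclidean space, a model which originates in the ideal Bose gas. Elboim and Peled \cite{EP} determined its limit laws in every dimension for centered Schwartz jump densities. Our aim is to dispense with smoothness, moments and centering. We begin with the model and the results, and review earlier work in Section~\ref{sec:background}.

Fix $d\ge1$, $\theta>0$ and a random vector $X\in\R^d$ with density $\varphi$. For $L>0$ put $\varphi_L(x):=\sum_{k\in\Z^d}\varphi(x+Lk)$. Our only standing assumption is
\begin{equation}\label{eq:A}
\sup_{L\ge1}\,\sup_{x}\varphi_L(x)<\infty\qquad\text{and}\qquad\lim_{L\to\infty}\varphi_L(0)=\varphi(0).
\end{equation}
It holds whenever $\sum_k\sup_{k+[0,1]^d}\varphi<\infty$. An arbitrary law convolved with a Gaussian is an example, so \eqref{eq:A} puts no restriction on the tails.

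The model consists of points $x_1,\dots,x_N\in[0,L)^d$ and a permutation $\pi$ of $\{1,\dots,N\}$, with joint density proportional to
\[
\theta^{\#\{\text{cycles of }\pi\}}\prod_{i=1}^N\varphi_L(x_{\pi(i)}-x_i).
\]
Let $L_1$ be the length of the cycle through $1$, and let $\ell=(\ell_1,\ell_2,\dots)$ list the cycle lengths in non-increasing order, padded with zeros. We let $N\to\infty$ and allow any $L=L(N)>0$ for which the density $\rho:=N/L^d$ is bounded away from zero. Sequences converge in the product topology.

Write $\hat\varphi(t):=\E e^{-2\pi it\cdot X}$, and define
\begin{equation}\label{eq:W}
W_j:=\theta L^d\sum_{k\in\Z^d}\varphi^{*j}(Lk),\qquad \rho_c:=\theta\sum_{j\ge1}\varphi^{*j}(0),\qquad \rho_c(L):=L^{-d}\sum_{j\ge1}(W_j-\theta).
\end{equation}
The last series always converges. Let $\PD(\theta)$ be the Poisson--Dirichlet distribution. We say that \emph{the Poisson--Dirichlet rule holds} if, along every subsequence on which $\rho_c(L)/\rho$ has a limit $\tau$ (possibly infinite), we have $\tau\ge0$ and
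\[
\ell/N\tod(1-\tau)_+\cdot\PD(\theta).
\]

The other limits are Poisson--Kingman laws \cite{Pitman}. Let $\nu>0$, and let $w\ge0$ be continuous on $(0,\infty)$ and integrable near $0$. Let $\xi_1\ge\xi_2\ge\cdots$ be the points of a Poisson process on $(0,\nu)$ with intensity $w(x)\,dx/x$, and set $\xi_0:=\nu-\sum_{i\ge1}\xi_i$. Then $\PK(w,\nu)$ is the probability measure proportional to
\begin{equation}\label{eq:PK}
F\longmapsto\E\Big[\frac{w(\xi_0)}{\xi_0}F(\xi_0,\xi_1,\xi_2,\dots);\ \xi_0>\xi_1\Big].
\end{equation}
This is Perman's description \cite{Perman} of the ranked Poisson points conditioned to have sum $\nu$. In particular $\PK(\theta,\nu)=\nu\cdot\PD(\theta)$. Our proofs show that the normalization is finite and positive in all the cases below.

\begin{thm}[One dimension]\label{thm:1}
Let $d=1$. Suppose that the sum of $n$ independent copies of $X$, divided by $b(n)$, converges to a strictly $\alpha$-stable law with density $f$, and write $\hat f=e^{-\psi}$. If $\alpha\le1$, the Poisson--Dirichlet rule holds at all densities, and $\rho_c(L)\to\rho_c<\infty$ as $L\to\infty$ when $\alpha<1$. If $1<\alpha\le2$, there are four regimes.
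\begin{enumerate}[label=(\roman*)]
\item (Sub-critical I) If $\rho$ is fixed, then $\P(L_1=j)\to\theta\rho^{-1}\varphi^{*j}(0)r_*^j$, where $r_*\in(0,1)$ makes these numbers sum to one.
\item (Sub-critical II) Suppose that $\rho\to\infty$ and $b(N)/L\to0$. Choose $n_*$ such that $\theta f(0)\Gamma(1-\frac1\alpha)\,n_*/b(n_*)\sim\rho$. Then $n_*=o(N)$ and
\[L_1/n_*\tod\gama\big(1-\tfrac1\alpha,1\big).\]
\item (Critical) If $b(N)/L\to\beta\in(0,\infty)$, then
\[\ell/N\tod\PK(w,1),\qquad w(x):=\theta\sum_{k\in\Z}e^{-x\psi(\beta k)}.\]
\item (Super-critical) If $b(N)/L\to\infty$, then $\ell/N\tod\PD(\theta)$.
\end{enumerate}
\end{thm}

In the plane we need nothing beyond \eqref{eq:A}. The answer depends on the lattice
\[
\K:=\{k\in\Z^d:\ \E(k\cdot X)^2<\infty\ \text{ and }\ \E(k\cdot X)=0\}.
\]
Put $\Theta_u(t):=\sum_{n\in\Z}e^{-2\pi^2t(n+u)^2}$. When $\rho$ converges, we denote its limit by $\rho$ as well.

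\begin{thm}[Two dimensions]\label{thm:2}
Let $d=2$.
\begin{enumerate}[label=(\roman*)]
\item (Poisson--Dirichlet case) The Poisson--Dirichlet rule holds if $\rho\to\infty$, and also if the rank of $\K$ is not one. If $\K=\{0\}$ and $\E|X|^2<\infty$, then $\rho_c(L)\to\rho_c<\infty$ as $L\to\infty$.
\end{enumerate}
Suppose now that $\K=\Z k_0$ with $k_0\ne0$, and that $\rho$ has a finite limit. Let $\sigma^2:=\E(k_0\cdot X)^2$, and pass to a subsequence on which $\rho_c(L)-\theta/(6\sigma^2)$ has a limit $\rho_c'$, possibly infinite. Set
\[\nu:=(1-\rho_c'/\rho)_+,\qquad w(x):=\theta\,\Theta_0(\rho\sigma^2x).\]
If $\E|X|^2<\infty$, then $\rho_c'=\rho_c<\infty$. If $\nu=0$, then $\ell/N\tod0$. If $\nu>0$, the following holds.
\begin{enumerate}[label=(\roman*),start=2]
\item (Infinite variance) If $\E|X|^2=\infty$, then $\ell/N\tod\PK(w,\nu)$.
\item (Rational drift) If $\E|X|^2<\infty$, extend $k_0$ to a basis $k_0,k_1$ of $\Z^2$ and put
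\begin{gather*}
\mu:=\E(k_1\cdot X),\qquad\kappa:=\frac{\cov(k_0\cdot X,k_1\cdot X)}{\sigma^2},\qquad
\omega_N:=\sum_{j\le L^2}\frac{W_j}{2\pi j}\sin\frac{2\pi j\mu}{L}-\frac{N\mu}{L},\\
V:=\rho\nu\sigma^{-2}\det\cov(X)+\theta\mu^2\sum_{j\ge1}j\varphi^{*j}(0).
\end{gather*}
Then $V<\infty$. If $\kappa\in\Z$, then $\ell/N\tod\PK(w,\nu)$. If $\kappa\notin\Z$ and $\omega_N\to\omega$ modulo $1$, then $\ell/N$ converges to the law whose density with respect to $\PK(w,\nu)$ is proportional to
\begin{equation}\label{eq:Domega}
D_\omega(x):=\sum_{a\in\Z}e^{2\pi ia\omega-2\pi^2a^2V}\prod_{n\ge1}\frac{\Theta_{a\kappa}(\rho\sigma^2x_n)}{\Theta_0(\rho\sigma^2x_n)},
\end{equation}
and this law is not the same for all $\omega$.
\end{enumerate}
\end{thm}

These results identify the exact hypothesis of the low-dimensional theorems of \cite{EP}.

\begin{cor}\label{cor:optimal}
Let $d\in\{1,2\}$. If $\E X=0$ and $\E|X|^2<\infty$, then all conclusions of \cite[Theorems~1.1 and~1.2]{EP} hold, without the restriction $\rho\le N$. For every other $X$ they fail: one has $\ell/N\tod\PD(\theta)$ as soon as $\liminf\rho/\sqrt N>0$ when $d=1$, or $\liminf\rho/\log N>0$ when $d=2$.
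\end{cor}

Everything above is deduced from one statement. It requires either of the conditions
\begin{equation*}
\text{(H1)}\quad\liminf N/L^2>0,\qquad\qquad\text{(H2)}\quad|1-\hat\varphi|\le C(1-|\hat\varphi|)\ \text{ on }\R^d.
\end{equation*}
Condition (H1) is automatic when $d\ge2$. Condition (H2), the bounded angular ratio condition of \cite{BJR}, expresses the absence of drift without using moments. It holds for every symmetric $\varphi$ and for centered $X$ of finite variance.

Define $\delta>0$ and a probability measure $q$ on the positive integers by
\[
\sum_{j\ge1}W_je^{-\delta j}=N,\qquad q_j:=W_je^{-\delta j}/N.
\]
By the \emph{spectrum} we mean the points $N(1-\hat\varphi(k/L))$, $k\in\Z^d$, regarded as a counting measure on $\mathbb C$ with the vague topology.

\begin{thm}[All dimensions]\label{thm:general}
Assume (H1) or (H2). Then the model is well defined for large $N$, and $\liminf N\delta>0$.
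\begin{enumerate}[label=(\roman*)]
\item (No macroscopic cycles) If $N\delta\to\infty$, then $\ell/N\tod0$ and $\sum_j|\P(L_1=j)-q_j|\to0$.
\item (Macroscopic cycles) If $N\delta\to\lambda<\infty$, then $\sum_{j\le J}|\P(L_1=j)-q_j|\to0$ for every $J=o(N)$. The spectrum has convergent subsequences, and if it converges to $(\zeta_i)$, then
\begin{equation}\label{eq:limit}
\ell/N\tod\PK(w,\nu),\qquad w(x):=\theta\sum_ie^{-\zeta_ix},\qquad\nu:=\int_0^\infty w(x)e^{-\lambda x}dx\in(0,1].
\end{equation}
The only exception to \eqref{eq:limit} is the planar case of Theorem~\ref{thm:2}(iii).
\end{enumerate}
\end{thm}

One may ask whether Theorem~\ref{thm:general} holds on the circle for all jumps, or at least for all centered ones. The next two results show that it does not.

\begin{thm}[Drift in one dimension]\label{thm:drift}
Let $d=1$. Suppose that $\varphi>0$, that $\mu:=\E X>0$, and that $e^{hx}\varphi(x)$ is bounded for every real $h$. There are thresholds $0=\rho_0<\rho_1<\cdots$, satisfying $\rho_c+\frac{K-1}\mu<\rho_K<\rho_c+\frac K\mu$ for $K\ge1$, with the following properties.
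\begin{enumerate}[label=(\roman*)]
\item If $\rho$ converges to a point of $(\rho_K,\rho_{K+1})$, then $\ell/N\tod\frac\nu K(k_1,k_2,\dots)$. Here $(k_i)$ is the cycle type of an Ewens$(\theta)$ permutation of $K$ elements, and $\nu>0$ is given by \eqref{eq:hK}. For $K=0$ the limit is zero.
\item If $\rho\to\infty$, then $\ell/N\tod\PD(\theta)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:counter}
In dimension one there are a centered $X$ satisfying \eqref{eq:A} and a sequence of pairs $(N,L)$ along which $\ell/N\tod(\nu,0,0,\dots)$ for a constant $\nu>0$.
\end{cor}

\subsection{Extensions and remarks}
\begin{itemize}[leftmargin=*]
\item Dimensional reduction: the law $\PK(w,\nu)$ in Theorem~\ref{thm:2} is $\nu$ times the one-dimensional critical law for finite variance. Its $n$-th entry is of order $n^{-2}$, so it is singular with respect to $\nu\cdot\PD(\theta)$. For instance, let $X$ be a planar Gaussian with non-zero mean, and fix $\rho>\rho_c$. The limit is Poisson--Dirichlet exactly when the mean is not parallel to a lattice vector.
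\item Oscillation: changing $N$ by $O(L)$ moves $\omega_N$ around the whole circle. Thus every phase $\omega$ occurs in Theorem~\ref{thm:2}(iii) at the same limiting density.
\item Dimensions $d\ge3$: this is the easy case, because $N/L^2\to\infty$. Section~\ref{sec:delta} gives the limit laws of \cite[Theorem~1.3]{EP} for every $\varphi$ satisfying \eqref{eq:A}.
\item What is not covered: when $d=1$ and $N=o(L^2)$, we do not treat jumps which satisfy neither (H2) nor (up to reflection) the assumptions of Theorem~\ref{thm:drift}. We also do not study the size of $\ell_1$ when it is $o(N)$.
\end{itemize}

\subsection{Background and previous results}\label{sec:background}
\subsubsection{Spatial permutations}
S\"ut\H o \cite{Suto} related condensation in the ideal Bose gas to macroscopic cycles. Betz and Ueltschi \cite{BU} proved the Poisson--Dirichlet law above $\rho_c$, for more general cycle weights, assuming that $\hat\varphi\ge0$ and that $1-\hat\varphi(t)\ge c|t|^p$ near zero for some $p<d$. The quantity $\rho_c(L)$ appears in their proof. They remark that the range of validity of the formula for the critical density is unclear. Theorem~\ref{thm:2} identifies the threshold for all planar jumps, and Theorem~\ref{thm:drift} shows that the formula fails on the circle for a shifted Gaussian.

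Elboim and Peled \cite{EP}, building on Bogachev and Zeindler \cite{BZ}, used saddle-point and singularity analysis. They expected that the Schwartz assumption could be weakened and the restriction $\rho\le N$ removed, and they noted that centering is essential to their results. Hammond and Helmuth \cite{HH} obtained a Poisson--Dirichlet law for a different, directed model on two-dimensional discrete tori.

\subsubsection{The free Bose gas}
K\"onig, Vogel and Zass \cite{KVZ} treat Brownian loops under various boundary conditions. Vogel \cite{Vogel} studies the critical density for $d\ge3$, on finer scales than ours. The closest result to \eqref{eq:limit} is due to Sun \cite{Sun}, who showed that the low-lying spectrum selects a Poisson--Kingman bridge. He works with self-adjoint one-particle Hamiltonians, under assumptions which separate the visible modes from a background. The form of \eqref{eq:limit} is his. Here the spectrum is complex, the weights may oscillate, and no such separation is assumed. The reduction in Theorem~\ref{thm:2} resembles generalized condensation in anisotropic boxes \cite{BLP}.

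\subsubsection{Method}
We use the classical conditioned Poisson representation and its recursion \cite{ABT}. The number $e^{-\delta}$ is the saddle point of \cite{BZ,EP}, and \cite{EP} used the recursion at criticality. We use it in all regimes, in place of contour integration and local limit theorems. It yields an upper bound and a lower bound on the probability of the conditioning event. These are crude, but together with weak convergence they suffice.

\section{Preliminaries}

{\bf Constants:} The letters $C,c$ denote positive constants which may depend on $d,\varphi,\theta$ and on the sequence $L(\cdot)$, but not on $N$. Further dependence is shown by subscripts. Inequalities are asserted for large $N$, and we pass to subsequences freely.

{\bf Notation:} We write $\chi(y):=e^{2\pi iy}$ and $z_k:=\hat\varphi(k/L)$.

{\bf Poisson representation:} Integrating out the positions gives each cycle of length $j$ the weight $W_j$. See \cite[Proposition~3.1]{EP}, whose proof uses only Tonelli's theorem. Under $\bP$, let $Z_j$ be independent Poisson variables with means $Nq_j/j$, and put
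\[
T_A:=\sum_{j\in A}jZ_j,\qquad T:=\sum_{j\ge1}jZ_j,\qquad p_n:=\bP(T=n).
\]
The model is well defined exactly when $p_N>0$, and then the cycle counts have the law of $(Z_j)$ given $T=N$. We have $\bE T=N$ and $\P(L_1\in A)=\bE[T_A/N\mid T=N]$. Size-biasing gives
\begin{equation}\label{eq:rec}
np_n=N\sum_{j\ge1}q_jp_{n-j}.
\end{equation}

\section{Basic properties of the cycle weights}

\subsection{Fourier estimates}
If $X'$ is an independent copy of $X$, then $1-|\hat\varphi(t)|^2=\E[1-\cos(2\pi t\cdot(X-X'))]$. With the Riemann--Lebesgue lemma this gives the standard bound
\begin{equation}\label{eq:gap}
1-|\hat\varphi(t)|\ge c\min\{1,|t|^2\}.
\end{equation}
For $L<1$, the function $\varphi_L$ is a sum of $\lceil1/L\rceil^d$ translates of $\varphi_{L\lceil1/L\rceil}$. So \eqref{eq:A} gives $L^d\varphi_L\le C(1+L^d)$ for all $L$. By Parseval's identity and Fourier inversion,
\begin{equation}\label{eq:pars}
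W_1+\sum_k|z_k|^2\le C(1+L^d)\le CN,\qquad W_j=\theta\sum_kz_k^j\quad(j\ge2).
\end{equation}
Separating $|k|\le L$ from $|k|>L$, we obtain
\begin{equation}\label{eq:Wup}
|W_j-\theta|\le\theta\sum_{k\ne0}e^{-cj|k|^2/L^2}+C(1+L^d)e^{-cj}.
\end{equation}

For each fixed $j$,
\begin{equation}\label{eq:fixedj}
L^{-d}W_j\to\theta\varphi^{*j}(0)\qquad\text{as }L\to\infty.
\end{equation}
For $j=1$ this is assumed. For $j\ge2$, replace $\varphi$ by $\varphi1_{\{|x|\le R\}}$. By \eqref{eq:A} both sides change by at most $Cj\,\P(|X|>R)$, and they become equal once $L>jR$.

Suppose that $1-|\hat\varphi(t)|\ge c|t|^p$ for $|t|\le1$, with $0<p<d$. The proof of \eqref{eq:Wup} then gives $|W_j-\theta|\le CL^dj^{-d/p}$ for $L\ge1$. By dominated convergence,
\begin{equation}\label{eq:rhoconv}
\rho_c(L)\to\rho_c<\infty\qquad\text{in this case.}
\end{equation}

Now assume (H2). For $z=sz_k\ne1$ with $0<s\le1$ we have $|1-z|\le C(1-|z|)$, hence $\real\frac1{1-z}\ge\frac c{1-|z|}$. It follows that $\real\frac{z^2}{1-z}\ge\frac{c|z|^2}{1-|z|}-C|z|^2$. Indeed, this is trivial for $|z|\le\frac12$, and otherwise we use $\frac{z^2}{1-z}=\frac1{1-z}-1-z$. Summing over $k$ gives, for $0<s<1$,
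\begin{equation}\label{eq:sector}
\sum_k\frac{|sz_k|^2}{1-|sz_k|}\le CN+C\sum_jW_js^j,\qquad\sum_{k\ne0}\frac{|z_k|^2}{1-|z_k|}\le CN+CL^d\rho_c(L)_+.
\end{equation}

\subsection{Asymptotics}
Let $\K^+$ be the lattice of all $k$ with $\E(k\cdot X)^2<\infty$. For $k\in\K^+$ put $\mu_k:=\E(k\cdot X)$ and $Q(k):=\var(k\cdot X)$. The form $Q$ is positive definite. As $L\to\infty$, Taylor's theorem and Fatou's lemma give
\begin{equation}\label{eq:modes}
\log z_k=-\frac{2\pi i\mu_k}L-\frac{2\pi^2Q(k)+o(1)}{L^2}\quad(k\in\K^+),\qquad L^2(1-|z_k|)\to\infty\quad(k\notin\K^+).
\end{equation}
In particular $L^2|1-z_k|\to\infty$ for every $k\notin\K$.

\begin{lemma}\label{lem:H1}
Suppose that $N/L^2\to\gamma\in(0,\infty]$, and fix $\eps>0$. Uniformly in $j\ge\eps N$, we have $W_j\ge c_\eps$ and
\begin{equation}\label{eq:profile}
W_j=\sum_{m\in\M}w_m(j/N)\,\chi(-jm/L)+o(1).
\end{equation}
If $\gamma=\infty$, then $\M:=\{0\}$ and $w_0:=\theta$. Otherwise
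\[
\M:=\{\mu_k:k\in\K^+\},\qquad w_m(x):=\theta\sum_{k\in\K^+:\,\mu_k=m}e^{-2\pi^2\gamma Q(k)x}.
\]
The spectrum converges, and $w_0$ is the function $w$ of \eqref{eq:limit}.
\end{lemma}

\begin{proof}
For $\gamma=\infty$, use \eqref{eq:gap} and \eqref{eq:Wup}. For $\gamma<\infty$, insert \eqref{eq:modes} in \eqref{eq:pars}, dominating the terms as in \eqref{eq:Wup}. By Poisson summation, the sum in \eqref{eq:profile} is $\theta$ times a heat kernel on the torus dual to $\K^+$, at time $\gamma j/N\ge\gamma\eps$. It is therefore at least $c_\eps$. By \eqref{eq:gap} and \eqref{eq:modes}, the spectrum converges to $(2\pi^2\gamma Q(k))_{k\in\K}$.
\end{proof}

\begin{lemma}\label{lem:q}
Under (H1) or (H2),
\begin{equation}\label{eq:q}
c/N\le\delta\le C,\qquad q_j\le Cj^{-1}e^{-\delta j/2},\qquad\sum_jjq_j\le C/\delta.
\end{equation}
Under (H2) we also have $\sum_jj|q_{j+1}-q_j|\le C$.
\end{lemma}

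\begin{proof}
Since $W_j\le CN$, we have $\delta\le C$. The third bound in \eqref{eq:q} follows from the second.

Assume (H1). Lemma~\ref{lem:H1} gives $N\ge c\sum_{j\ge N}e^{-\delta j}$, so $N\delta\ge c$. By \eqref{eq:Wup}, $W_j\le C(1+L/\sqrt j)^d\le C(1+N/j)$. Hence $q_j\le C(\delta+1/j)e^{-\delta j}$, which suffices.

Assume (H2), and put $u_k:=e^{-\delta}z_k$. By \eqref{eq:sector}, $\sum_k|u_k|^2/(1-|u_k|)\le CN$. The term $k=0$ shows that $N\delta\ge c$. For $j\ge2$ we have $Nq_j=\theta\sum_ku_k^j$ and $(1-|u_k|)|u_k|^{j-2}\le Cj^{-1}e^{-\delta j/2}$. This bounds $q_j$. Finally,
\[
N\sum_{j\ge2}j|q_{j+1}-q_j|\le C\sum_k\frac{|1-u_k|\,|u_k|^2}{(1-|u_k|)^2}\le CN.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:H2}
Assume (H2), and let $N\delta$ be bounded. Then the spectrum has convergent subsequences. If it converges, then $W_j=w(j/N)+o(1)$ uniformly for $j/N$ in compact subsets of $(0,\infty)$. The function $w$ is non-negative, real-analytic and not identically zero.
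\end{lemma}

\begin{proof}
By the bound on $\sum_k|u_k|^2/(1-|u_k|)$, at most $Cy$ indices satisfy $N(1-|z_k|)\le y$, for $1\le y\le N/2$. This gives compactness. It also shows that, for $j\ge\eps N$, the other indices contribute at most $C\sum_{n\ge y-1}(n+1)e^{-\eps n}+CN2^{-j}$ to $W_j$. When $N(1-|z_k|)\le y$, condition (H2) gives $N|1-z_k|\le Cy$, so $z_k^j=e^{-j(1-z_k)}+o(1)$. Letting $y\to\infty$ proves the convergence, and with it $w\ge0$.

In the limit, $|\zeta_i|\le C\real\zeta_i$ and $\#\{i:\real\zeta_i\le y\}\le Cy$ for $y\ge1$. Thus the series for $w$ converges locally uniformly in a sector around the positive axis. Since $0$ belongs to the spectrum, $\lim_{x\to\infty}w(x)\ge\theta$.
\end{proof}

\section{Two estimates for the Poisson representation}

From here until the end of Section~\ref{sec:macro} we assume (H1) or (H2).

\begin{lemma}\label{lem:upper}
Let $0<\eta<1$, $0\le u_j\le q_j$ and $\sum_ju_j\le1-\eta$. Define $p_n'$ like $p_n$, with $u$ in place of $q$. Then $Np_N'\le C_\eta$. If $u$ is supported on $[1,\eps N]$, then $Np'_N\le C_\eta e^{-c_\eta/\eps}$.
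\end{lemma}

\begin{proof}
Put $g:=1-\eta/2$ and $v_j:=u_j/g$, so that $\sum_jv_j\le g$. The analogue of \eqref{eq:rec} gives $p_n'\le\sum_jv_jp'_{n-j}$ for $n\ge gN$. Iterate this from $n=N$ until the index drops below $gN$:
\[
p_N'\le\sum_{m\ge1}\ \sum_{j_1+\dots+j_m>\eta N/2}v_{j_1}\cdots v_{j_m}\,p'_{N-j_1-\dots-j_m}.
\]
In each term some $j_i$ exceeds $\eta N/(2m)$, so $v_{j_i}\le Cm/(\eta N)$ by \eqref{eq:q}. Sum over this $j_i$ using $\sum_np'_n=1$, and then over the other indices. We get
\[Np_N'\le C\eta^{-1}\sum_mm^2g^{m-1}.\]
If $u$ is supported on $[1,\eps N]$, only the terms with $m\ge\eta/(2\eps)$ occur.
\end{proof}

\begin{lemma}\label{lem:dev}
Suppose that $p_N>0$. For $A\subseteq[1,J]$ and $0<\eta<1$,
\[
\P(L_1\in A)\ge q(A)-\eta-\frac{C_\eta}{Np_N}\,e^{-\eta^2N/(4J)}.
\]
\end{lemma}

\begin{proof}
We may assume that $q(A)>\eta$. Choose $s>0$ with $\sum_{j\in A}q_j(1-e^{-sj})=\eta/2$. Then $s\ge\eta/(2J)$. As $1-e^{-x}\ge xe^{-x}$,
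\[
\log\bE e^{-sT_A}\le-sN\sum_{j\in A}q_je^{-sj}=-sN(q(A)-\eta/2).
\]
Tilting $\bP$ by $e^{-sT_A}$ replaces $q_j$ by $q_je^{-sj}$ on $A$, and the new weights sum to $1-\eta/2$. By Lemma~\ref{lem:upper},
\[
\bP\big(T_A\le(q(A)-\eta)N,\ T=N\big)\le e^{-s\eta N/2}\,C_\eta/N.
\]
Dividing by $p_N$ proves the lemma.
\end{proof}

\section{The regime without macroscopic cycles}

In this section $N\delta\to\infty$. Fix $0<\eta<\frac12$, and let $J$ be the least integer with $q([1,J])\ge1-\eta$. Then $q([J,\infty))>\eta$. By \eqref{eq:q} and Markov's inequality,
\begin{equation}\label{eq:J}
J\le C/(\eta\delta)=o(N).
\end{equation}

\begin{prop}\label{prop:lower}
For every $0<\eps<\eta$ we have $Np_N\ge c_{\eta,\eps}\exp(-C_\eta\eps N/J)$.
\end{prop}

We first deduce the theorem from this bound.

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Choose $\eps$ with $C_\eta\eps<\eta^2/8$. Apply Lemma~\ref{lem:dev} to the set of $j\le J$ with $\P(L_1=j)<q_j$. This gives $\sum_j(q_j-\P(L_1=j))_+\le2\eta+o(1)$, and $\eta$ is arbitrary. Since the mean of $q$ is $o(N)$, it follows that $L_1/N\tod0$. Finally, $\P(\ell_1\ge tN)\le t^{-1}\P(L_1\ge tN)$ for $t>0$.
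\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We create a deficit of about $\eps N$ particles, and then fill it exactly.

Mark each Poisson cycle of length at least $J$, independently, with probability $\eps/q([J,\infty))$. With probability at least $e^{-\eps N/J}$ no cycle is marked. The total length of the unmarked cycles is independent of this event. It has mean $(1-\eps)N$ and variance at most $N\sum_jjq_j=o(N^2)$. Hence
\begin{equation}\label{eq:deficit}
\sum_{\eps N/2\le n\le2\eps N}p_{N-n}\ge\tfrac12e^{-\eps N/J}.
\end{equation}
Below, $n$ lies in this range. By \eqref{eq:rec}, $p_i\ge\sum_jq_jp_{i-j}$ for all $i\le N$, so $p_N\ge\sum_nq^{*k}(n)p_{N-n}$ for every $k\ge1$. It suffices to find, for each $n$, an integer $1\le k\le2\eps N/J$ with
\begin{equation}\label{eq:fill}
Nq^{*k}(n)\ge c_{\eta,\eps}\exp(-C_\eta\eps N/J).
\end{equation}
Indeed, we may then sum over $k$ and use \eqref{eq:deficit}, losing only a factor $2\eps N/J\le e^{2\eps N/J}$.

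Under (H1), take $k=1$. Lemma~\ref{lem:H1} gives $Nq_n\ge c_\eps e^{-2\eps N\delta}$, and \eqref{eq:J} applies.

Under (H2), consider the blocks $B_i:=[2^iJ,2^{i+1}J)$, $i\ge0$. Their total $q$-mass exceeds $\eta$. One of them satisfies, with $a:=2^iJ$ and $m:=q(B_i)$,
\[
m\ge\frac{\eta}{8(i+1)^2},\qquad\sum_{j\in B_i}j|q_{j+1}-q_j|\le\frac{Cm}\eta,\qquad a\le\frac C{\eta\delta}.
\]
This is because, by Lemma~\ref{lem:q}, the blocks violating any one condition have total mass at most $\eta/4$. Let $M:=\lceil4C/\eta\rceil$, with the same $C$.

\emph{Case $a\ge2M$.} Divide $B_i$ into $M$ intervals $I$, each with $\lfloor a/M\rfloor$ or $\lceil a/M\rceil$ points. The variation bound gives
\[\sum_I|I|\min_Iq\ge m-\frac{2a}M\cdot\frac{Cm}{\eta a}\ge\frac m2.\]
So $q\ge m/(2a)$ on some $I$. Thus $q\ge\frac m{4M}U$, where $U$ is the uniform law on $I$.

Let $u$ be the midpoint of $I$ and $k:=\lfloor n/u\rfloor$. Then $k\le2\eps N/a$, and $k\to\infty$ because $a=o(N)$. Also $0\le n-ku\le4M|I|$. The law $U^{*k}$ is symmetric and unimodal about $ku$. By the Berry--Esseen theorem it gives mass at least $c$ to $ku+|I|\sqrt k\,[1,2]$, an interval to the right of $n$. Hence $U^{*k}(n)\ge c/(|I|\sqrt k)\ge c/N$. Now \eqref{eq:fill} follows from
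\[
k\log\frac{4M}m\le C_\eta\frac{\eps N}J\,2^{-i}\log(i+2)\le C_\eta\frac{\eps N}J.
\]

\emph{Case $a<2M$.} Here $J<2M$, and $q_{j_0}\ge c_\eta$ for some $j_0<4M$. We may assume that $j_0$ is fixed. By \eqref{eq:pars} and \eqref{eq:fixedj}, $\rho\le C_\eta$ and $\varphi^{*j_0}(0)>0$. If $j_0\ge2$, then $\varphi^{*j_0}$ is continuous, so $\varphi^{*(j_0l)}$ is positive on a ball about $0$ whose radius tends to infinity with $l$. Hence $\varphi^{*(j_0l+1)}(0)>0$ for some $l$.

For every $j_0$ we thus find, by \eqref{eq:fixedj} and $\delta\le C$, a fixed finite set with greatest common divisor one on which $q\ge c_\eta$. Every large $n$ is a sum of $k\le n$ of its elements, and then $q^{*k}(n)\ge c_\eta^n$. This $k$ may exceed $2\eps N/J$. However $J\le C_\eta$, so summing over $k\le2\eps N$ instead gives the same conclusion.
\end{proof}

\section{The regime with macroscopic cycles}\label{sec:macro}

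\subsection{Proof of Theorem~\ref{thm:general}(ii)}\label{sec:proofii}
Suppose that $N\delta\to\lambda<\infty$. By Lemmas~\ref{lem:H1} and~\ref{lem:H2}, we may assume that \eqref{eq:profile} holds locally uniformly, with $w_0=w$. When we use (H2), we take $\M=\{0\}$.

For distinct $m,m'\in\M$, the partial sums over $j$ of $\chi(j(m-m')/L)$ are $O_{m,m'}(L)=o(N)$. Together with \eqref{eq:q}, this gives
\begin{equation}\label{eq:weak}
\sum_{j>\eps N}q_j\,\chi(jm/L)\,g(j/N)\to\int_\eps^\infty w_m(x)e^{-\lambda x}g(x)\,dx
\end{equation}
for $m\in\M$ and bounded, piecewise continuous $g$. In particular $0\le w_m\le w$ and $0<\nu\le1$. We interpret $w_0/w$ as $1$.

\emph{Step 1: the unconditioned limit.} Under $\bP$, let $x_1^N\ge x_2^N\ge\cdots$ be the cycle lengths divided by $N$, and put $x_0^N:=1-T/N$. Let $(\xi_i)_{i\ge1}$ be the ranked points of a Poisson process on $(0,\infty)$ with intensity $w(x)e^{-\lambda x}dx/x$, and put $\xi_0:=\nu-\sum_{i\ge1}\xi_i$. By a diagonal argument we may assume that
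\begin{equation}\label{eq:cm}
c_m:=\lim_{\eps\to0}\lim_{N\to\infty}\bE\,\chi\big(m(T_{[1,\eps N]}-N)/L\big)
\end{equation}
exists for all $m\in\M$, with $\eps$ running along a sequence. We claim that
\begin{equation}\label{eq:twisted}
\bE\big[\chi(m(T-N)/L)\,\Psi(x^N)\big]\to c_m\,\E\Big[\Psi(\xi)\prod_{i\ge1}\frac{w_m}{w}(\xi_i)\Big]
\end{equation}
for every bounded $\Psi$ that is almost surely continuous at $\xi=(\xi_0,\xi_1,\dots)$.

By sandwiching, it is enough to treat bounded Lipschitz functions of finitely many coordinates. The contribution of the lengths $j\le\eps N$ to $x_0^N=(\bE T-T)/N$ is centered and has variance at most $\eps$. So, at a cost of $O(\sqrt\eps)$, we may replace $\Psi(x^N)$ by a function of the longer cycles only. The expectation then factorizes, and the short cycles produce the factor in \eqref{eq:cm}. For the longer cycles, expand over their number, which is Poisson with bounded mean, and apply \eqref{eq:weak} in each variable. This produces the product over $\xi_i>\eps$. Letting $\eps\to0$ proves \eqref{eq:twisted}.

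\emph{Step 2: removing the longest cycle.} Let $F$ be bounded and continuous, and let $0<\eps<\nu$. The Mecke formula, applied to a uniformly chosen longest cycle, gives
\[
N\bE\big[F(x_1^N,\dots);\,T=N,\ x_1^N>\eps\big]
=\bE\Big[\frac{Nq_{N-T}}{x_0^N}\cdot\frac{F(x_0^N,x_1^N,\dots)}{1+Z_{N-T}};\ x_0^N\ge x_1^N,\ x_0^N>\eps\Big].
\]
The events $\xi_0=\xi_1$ and $\xi_0=\eps$ have probability zero, as one sees by conditioning on $\xi_2,\xi_3,\dots$. By \eqref{eq:profile} and \eqref{eq:twisted}, the right-hand side converges to
\begin{equation}\label{eq:D}
\E\Big[\frac{w(\xi_0)e^{-\lambda\xi_0}}{\xi_0}\,D(\xi)F(\xi);\ \xi_0>\max(\xi_1,\eps)\Big],\qquad D(\xi):=\sum_{m\in\M}c_m\prod_{i\ge0}\frac{w_m}w(\xi_i).
\end{equation}
This is a positive measure in $F$, being a limit of such measures.

For small $\eps$ we have $q([1,\eps N])\le1-\nu/2$. So Lemma~\ref{lem:upper} gives
\[N\bP(T=N,\ x_1^N\le\eps)\le N\bP(T_{[1,\eps N]}=N)\le Ce^{-c/\eps}.\]
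Therefore \eqref{eq:D} with $\eps=0$ is a finite measure, and it is the limit of $N\bE[F(x_1^N,\dots);\,T=N]$.

\emph{Step 3: the limit is not zero.} By \eqref{eq:rec}, $Np_N=\bE[Nq_{N-T};\,T<N]$. The event $0<\xi_0<\nu$ has positive probability. Under (H1), Lemma~\ref{lem:H1} thus gives $Np_N\ge c$. Under (H2), $\liminf Np_N\ge e^{-\lambda}\E[w(\xi_0);\,\xi_0>0]$. This is positive, because the zeros of $w$ are isolated and $\xi_0$ has no atom in $(0,\nu)$.

Removing the factor $e^{-\lambda x}$ from the intensity on $(0,\nu)$ inserts a constant multiple of $e^{-\lambda\sum_{i\ge1}\xi_i}$ in \eqref{eq:D}. It combines with $e^{-\lambda\xi_0}$ to give a constant. We have proved that
\begin{equation}\label{eq:tilted}
\ell/N\text{ converges to the law proportional to $D$ times the measure \eqref{eq:PK}.}
\end{equation}

If $\M=\{0\}$, then $D=1$. If $\K=\{0\}$ in the setting of Lemma~\ref{lem:H1}, then each $w_m/w$ is a single exponential. Since $\sum_{i\ge0}\xi_i=\nu$, the function $D$ is again constant. In the remaining case $\gamma<\infty$ and $\{0\}\ne\K\ne\K^+$. As $\K^+/\K$ embeds in $\R$, this forces $d=2$, $\K^+=\Z^2$ and $\K$ of rank one. That is the stated exception.

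\emph{Step 4: short cycles.} The limit in \eqref{eq:tilted} has sum $\nu$. Hence $\liminf_N\P(L_1>\eps N)\ge\nu-o(1)$ as $\eps\to0$, while $\lim_Nq((\eps N,\infty))\le\nu$. It follows that
\[\limsup_{\eps\to0}\limsup_{N\to\infty}\sum_{j\le\eps N}\big(\P(L_1=j)-q_j\big)\le0.\]
By Lemma~\ref{lem:dev} and Step~3, the negative terms of this sum have total size at most $\eta+C_\eta e^{-\eta^2/(4\eps)}$. Letting $\eps\to0$ and then $\eta\to0$ completes the proof.\qed

\subsection{Locating $\delta$}\label{sec:delta}
For $B>0$ put $s:=e^{-B/N}$ and $\Phi(B):=N^{-1}\sum_jW_js^j$. The function $\Phi$ is decreasing, and $\Phi(N\delta)=1$. Summing geometric series in \eqref{eq:pars} gives, for fixed $B$,
\begin{equation}\label{eq:Phi}
\Phi(B)=\frac{\rho_c(L)}\rho+\frac\theta B-\frac{\theta(1-s)}N\sum_{k\ne0}\frac{z_k^2(1+s-sz_k)}{(1-z_k)(1-sz_k)}+o(1).
\end{equation}
Since $|1-z_k|\le2|1-sz_k|$, the contribution of the index $k$ has modulus at most $C_Be_k$, where $e_k:=|z_k|^2/(N|1-z_k|)^2$. Under (H1), \eqref{eq:gap} and \eqref{eq:pars} give
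\begin{equation}\label{eq:ek}
e_k\le CL^4N^{-2}|k|^{-4}\le C|k|^{-4}\quad(0<|k|\le L),\qquad\sum_{|k|>L}e_k\le C/N.
\end{equation}

\begin{prop}\label{prop:PD}
The Poisson--Dirichlet rule holds, and $N\delta\to\theta/(1-\tau)_+$ whenever $\rho_c(L)/\rho\to\tau$, in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $N\inf_{k\ne0}|1-z_k|\to\infty$. This is so if $N/L^2\to\infty$, and also if (H1) holds and $\K=\{0\}$.
\item (H2) holds, $N(1-z_k)\to\zeta_k\in\mathbb C$ for each $k$, and $\sum_k(1+|\zeta_k|)^{-1}=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The two sufficient conditions in (a) follow from \eqref{eq:gap} and \eqref{eq:modes}. In case (a) we have $\sum_{k\ne0}e_k=o(1+\rho_c(L)_+/\rho)$. Under (H2) this follows from \eqref{eq:sector}. Under (H1) it follows from \eqref{eq:ek}, by dominated convergence if $d\le3$ and by direct summation if $d\ge4$. Thus $\Phi(B)\to\tau+\theta/B$ for every $B$. This shows that $\tau\ge0$ and determines the limit of $N\delta$. The spectrum converges to the single point $0$. So Theorem~\ref{thm:general} applies, with $w=\theta$ and $\nu=1-\tau$ when $\tau<1$.

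In case (b), Fatou's lemma and \eqref{eq:sector} give $\tau=\infty$ and $\Phi(B)\to\infty$ for every $B$. Hence $N\delta\to\infty$.
\end{proof}

Now let $\rho$ be fixed. By \eqref{eq:pars} and \eqref{eq:fixedj}, $L^{-d}\sum_jW_jr^j\to\theta\sum_j\varphi^{*j}(0)r^j$ for $0<r<1$. Hence $e^{-\delta}\to r_*$, where $r_*$ solves $\theta\sum_j\varphi^{*j}(0)r_*^j=\rho$ if $\rho<\rho_c$, and $r_*=1$ otherwise. Theorem~\ref{thm:general} yields
\begin{equation}\label{eq:fixedrho}
\P(L_1=j)\to\theta\rho^{-1}\varphi^{*j}(0)r_*^j,\qquad j\ge1.
\end{equation}
For $d\ge3$, the limit laws of \cite[Theorem~1.3]{EP} follow from \eqref{eq:fixedrho}, Proposition~\ref{prop:PD}(a) and \eqref{eq:rhoconv} with $p=2$.

\section{Dimension one}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We use the following standard facts on domains of attraction \cite[Chapters~2 and~4]{IL}. The function $b$ is regularly varying with index $1/\alpha$, and $1-|\hat\varphi|$ is regularly varying at $0$ with index $\alpha$. Both $\real\psi(t)$ and $|\psi(t)|$ are positive multiples of $|t|^\alpha$, and $f(0)>0$ if $\alpha>1$. Finally,
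\begin{equation}\label{eq:stable}
n\big(1-\hat\varphi(t/b(n))\big)\to\psi(t),\qquad|\hat\varphi(t/b(n))|^n\le Ce^{-c|t|^{\alpha/2}}\quad(|t|\le b(n)),
\end{equation}
where the convergence is locally uniform. Using it for $1\le|t|\le2$ shows that (H2) holds near zero, and hence everywhere by \eqref{eq:gap}.

Let $\alpha\le1$. If $b(N)/L\to\infty$, then Proposition~\ref{prop:PD}(a) applies, by \eqref{eq:stable} and \eqref{eq:gap}. If $b(N)/L\to\beta\in[0,\infty)$, then part (b) applies with $\zeta_k=\psi(\beta k)$. For $\alpha<1$ we may use \eqref{eq:rhoconv} with $\alpha<p<1$.

Let $\alpha>1$. By \eqref{eq:stable}, the sum in \eqref{eq:pars} is a dominated Riemann sum of mesh $b(j)/L$. Therefore
\begin{equation}\label{eq:Wstable}
W_j\le C\Big(1+\frac L{b(j)}\Big),\qquad W_j\sim\frac{\theta f(0)L}{b(j)}\quad\text{when }j\to\infty\text{ and }\frac{b(j)}L\to0.
\end{equation}
With \eqref{eq:fixedj} this shows that $\rho_c=\infty$, so (i) follows from \eqref{eq:fixedrho}.

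In case (ii), $\rho=o(N/b(N))$. Thus $n_*\to\infty$, $n_*=o(N)$ and $b(n_*)/L\to0$. By \eqref{eq:Wstable} and Karamata's theorem, for every $t>0$,
\[
\frac1N\sum_jW_je^{-tj/n_*}\to\frac1{\Gamma(1-1/\alpha)}\int_0^\infty x^{-1/\alpha}e^{-tx}dx=t^{1/\alpha-1}.
\]
Hence $\delta n_*\to1$ and $\sum_jq_je^{-tj/n_*}\to(1+t)^{1/\alpha-1}$. Now apply Theorem~\ref{thm:general}(i).

In case (iii) the spectrum converges to $(\psi(\beta k))_{k\in\Z}$, and in case (iv) to the point $0$. In both cases \eqref{eq:stable} gives $W_{\lceil xN\rceil}\to w(x)$, with $w=\theta$ in case (iv). The bound in \eqref{eq:Wstable} then gives $\Phi(B)\to\int_0^\infty w(x)e^{-Bx}dx$. This integral decreases continuously from $\infty$ to $0$. So $N\delta$ converges to the value $\lambda$ at which it equals one, and Theorem~\ref{thm:general}(ii) applies with $\nu=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal} for $d=1$]
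For centered $X$ with variance $\sigma^2$, apply Theorem~\ref{thm:1} with $b(n)=\sqrt n$ and $\psi(t)=2\pi^2\sigma^2t^2$. Then $b(N)/L=\rho/\sqrt N$ and $n_*=2\sigma^2\rho^2/\theta^2$, as in \cite{EP}. In the critical case, $L_1/N$ converges to a size-biased entry of $\PK(w,1)$. Its law depends on $\varphi$ only through $\sigma$, so it is the law computed in \cite{EP} for Gaussian jumps.

For every other $X$ we have $\K=\{0\}$. If $N\ge cL^2$, then Proposition~\ref{prop:PD}(a) applies. Moreover
\[\frac{|\rho_c(L)|}{\rho}\le\frac{C(1+L)}N+\theta\sum_{0<|k|\le L}\frac1{N|1-z_k|}\to0,\]
because each term of the sum tends to zero and is at most $C/k^2$.
\end{proof}

\section{Dimension two}

The first assertion of Theorem~\ref{thm:2}(i) follows from Proposition~\ref{prop:PD}. We use part (a) if $\rho\to\infty$ or $\K=\{0\}$, and part (b) if $\K=\Z^2$ and $\rho$ converges.

\subsection{The logarithmic threshold}
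\begin{proof}[Proof of Corollary~\ref{cor:optimal} for $d=2$]
Let $X$ be centered with finite variance, and put $\alpha_c:=\theta/(2\pi\sqrt{\det\cov(X)})$. A Riemann sum in \eqref{eq:pars} gives $W_j\sim\alpha_cL^2/j$ when $j\to\infty$ and $j=o(L^2)$. By \eqref{eq:Wup}, $W_j\le C(1+L^2/j)$ for all $j$, and $|W_j-\theta|\le Ce^{-cj/L^2}$ for $j\ge L^2\ge1$. Hence $\rho_c(L)\sim\alpha_c\log L^2$ as $L\to\infty$, while $L^2\rho_c(L)$ is bounded for bounded $L$.

Suppose that $\rho\to\infty$ and $\rho/\log N\to\alpha\in[0,\infty]$. Then $\tau=\alpha_c/\alpha$, which gives the statements on macroscopic cycles. If $\alpha>\alpha_c$, then $N\delta$ is bounded and $q([1,N^u])\to u\alpha_c/\alpha$ for $0<u<1$. If $\alpha\le\alpha_c$, then $N\delta\to\infty$. With $n:=\min(L^2,1/\delta)$, the equation for $\delta$ becomes
\[\rho=(\alpha_c+o(1))\log n+O(1)+O\big(\rho/(N\delta)\big).\]
So $\alpha_c\log n\sim\rho$, and $q([1,n^u])\to u$ for $0<u<1$. Theorem~\ref{thm:general} transfers these limits to $L_1$. Together with \eqref{eq:fixedrho}, this is \cite[Theorem~1.2]{EP}.

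For every other $X$ it suffices to show that $\rho_c(L)=o(\log L)$. Suppose that $t_n\to0$, $t_n/|t_n|\to u$ and $|1-\hat\varphi(t_n)|=O(|t_n|^2)$. By Fatou's lemma, $\E(u\cdot X)^2<\infty$. If $\E|X|^2<\infty$, then also $u\cdot\E X=0$. In either case $u$ lies on a fixed line. So $|1-\hat\varphi(t)|/|t|^2\to\infty$ as $t\to0$ outside any cone around this line. In the bound
\[|\rho_c(L)|\le C+\theta L^{-2}\sum_{0<|k|\le L}|1-z_k|^{-1},\]
a cone of angle $\eps$ contributes at most $C\eps\log L+C$ by \eqref{eq:gap}. Its complement contributes $o(\log L)$.
\end{proof}

\subsection{Rank one}
Let $\K=\Z k_0$, and let $\rho$ converge. The limiting spectrum is $\zeta_n=2\pi^2\rho\sigma^2n^2$, $n\in\Z$, and $\sum_{n\ne0}1/\zeta_n=1/(6\rho\sigma^2)$. By \eqref{eq:modes}, \eqref{eq:Phi} and \eqref{eq:ek},
\begin{equation}\label{eq:Phi1}
\Phi(B)=\frac{\rho_c(L)}\rho+\frac\theta B+\theta\sum_{n\ne0}\Big(\frac1{B+\zeta_n}-\frac1{\zeta_n}\Big)+o(1)\to\frac{\rho_c'}\rho+\int_0^\infty w(x)e^{-Bx}dx.
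\end{equation}
In particular $\rho_c'\ge0$. If $\rho_c'\ge\rho$, then $N\delta\to\infty$. Otherwise $N\delta\to\lambda$ with $\int_0^\infty w(x)e^{-\lambda x}dx=1-\rho_c'/\rho$. Theorem~\ref{thm:general} now gives the case $\nu=0$ and part (ii) of Theorem~\ref{thm:2}.

\subsection{Drift}
Let $\E|X|^2<\infty$ and $v:=\E X\ne0$, and let $\rho$ converge. For $M\ge8$, $0<\eps<1$ and $s:=e^{-1/(\eps N)}$, we claim that
\begin{equation}\label{eq:Sigma}
\Sigma:=L^{-2}\sum_k\frac{|z_k|^{M/2}}{|1-sz_k|}\le C(\sqrt\eps+M^{-1/4}).
\end{equation}
The indices $|k|>L$ contribute at most $Ce^{-cM}$. For the others, we combine $|1-sz_k|\ge\max(1-s,|1-z_k|/2)$ with \eqref{eq:gap} and Taylor's theorem to get
\[L^2|1-sz_k|\ge c(\eps^{-1}+L|k\cdot v|+|k|^2).\]
We may assume that $v_1\ne0$. Let $a$ be the integer nearest to $k\cdot v/v_1$, with ties rounded up, and let $b$ be the second coordinate of $k$. The map $k\mapsto(a,b)$ is a bijection, and $|k\cdot v|\ge c|a|$. Summing first over $b$ bounds the remaining part of $\Sigma$ by
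\[C\sum_{a\in\Z}e^{-cMa^2/L^2}(\eps^{-1}+L|a|)^{-1/2}\le C(\sqrt\eps+M^{-1/4}).\]

By \eqref{eq:pars},
\begin{equation}\label{eq:meso}
L^{-2}\sum_{j\ge M}W_js^j\le\theta\Sigma.
\end{equation}
With \eqref{eq:fixedj}, this shows that $\rho_c<\infty$ and that $\limsup_N|\rho\Phi(1/\eps)-\rho_c|\to0$ as $\eps\to0$. If $\K=\{0\}$, then $\Phi(B)=\rho_c(L)/\rho+\theta/B+o(1)$, so $\rho_c(L)\to\rho_c$. If $\K$ has rank one, then \eqref{eq:Phi1} gives $\rho_c'=\rho_c$.

\begin{proof}[Proof of Theorem~\ref{thm:2}(iii)]
By \eqref{eq:tilted}, we only have to compute $D$. Here $\M=\mu\Z$ and $Q(ak_1+nk_0)=\sigma^2(n+a\kappa)^2+a^2\sigma^{-2}\det\cov(X)$. So, for a sequence $x$ with sum $\nu$,
\begin{equation}\label{eq:prod}
\prod_i\frac{w_{a\mu}}w(x_i)=e^{-2\pi^2a^2\rho\nu\sigma^{-2}\det\cov(X)}\prod_i\frac{\Theta_{a\kappa}(\rho\sigma^2x_i)}{\Theta_0(\rho\sigma^2x_i)}.
\end{equation}
This is constant when $\kappa\in\Z$, which settles that case.

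To find the coefficients \eqref{eq:cm}, let $y_j\in(-\frac12,\frac12]$ be congruent to $j\mu/L$ modulo $1$. For $l=1,2$ put $\phi_l(x):=(k_1\cdot x-\mu)^l\varphi(x)$. For $j\ge4$, Poisson summation gives
\[
\frac{W_jy_j^2}j\le\frac\theta j\sum_{n\in\Z^2}(k_1\cdot Ln-j\mu)^2\varphi^{*j}(Ln)
=\frac\theta{L^2}\sum_k\Big(\hat\phi_2(\tfrac kL)z_k^{j-1}+(j-1)\hat\phi_1(\tfrac kL)^2z_k^{j-2}\Big).
\]
We have $|\hat\phi_2|\le C$ and $|\hat\phi_1(t)|^2\le C\min(1,|t|^2)\le C(1-|\hat\varphi(t)|)$. Multiply by $s^j$ and sum over $j\ge M$. The index $k$ then contributes at most
\[
\frac{C|z_k|^{M-2}}{L^2}\Big(\frac{1+M(1-|z_k|)}{|1-sz_k|}+\frac{1-|z_k|}{|1-sz_k|^2}\Big)\le\frac{C|z_k|^{M/2}}{L^2|1-sz_k|}.
\]
Hence $\sum_{M\le j\le\eps N}W_jy_j^2/j\le C\Sigma$. For fixed $j$ we have $W_jy_j^2/j\to\theta\mu^2j\varphi^{*j}(0)$, so $V<\infty$ by Fatou's lemma.

Using $\chi(ay)-1=ia\sin(2\pi y)-2\pi^2a^2y^2+O_a(|y|^3)$, we obtain
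\begin{align*}
\log\bE\chi\Big(\frac{a\mu T_{[1,\eps N]}}L\Big)&=\sum_{j\le\eps N}\frac{W_je^{-\delta j}}j\big(\chi(ay_j)-1\big)\\
&=ia\sum_{j\le\eps N}\frac{W_je^{-\delta j}}j\sin(2\pi y_j)-2\pi^2a^2\theta\mu^2\sum_{j<M}j\varphi^{*j}(0)+O_a(\Sigma)+o(1).
\end{align*}
By \eqref{eq:meso}, dropping $e^{-\delta j}$ from the sine sum changes it by $O(\Sigma)+o(1)$. Extending that sum to $j\le L^2$ changes it by $o(1)$, by \eqref{eq:weak}, because $w_\mu$ is real. Letting $\eps\to0$ and $M\to\infty$ gives
\[c_{a\mu}=\exp\Big(2\pi ia\omega-2\pi^2a^2\theta\mu^2\sum_jj\varphi^{*j}(0)\Big).\]
With \eqref{eq:prod}, this proves that $D=D_\omega$.

Finally, let $\kappa\notin\Z$, and suppose that the limit law is the same for all $\omega$. Since $\int_0^1D_\omega\,d\omega=1$, every $D_\omega$ is then almost surely constant. So is the Fourier coefficient with $a=1$. Thus $\sum_ig(x_i)$ is almost surely constant, where $g(x):=\log(\Theta_\kappa/\Theta_0)(\rho\sigma^2x)$. The function $g$ is analytic, and $g(0+)=g'(0+)=0$ by Poisson summation.

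Condition on all entries except the two largest, whose sum $t$ has no atoms. We find that $g(x)+g(t-x)$ is constant on an interval, and hence on $(0,t)$. Letting $x\to0$ in the derivative gives $g'(t)=0$ for uncountably many $t$. So $g\equiv0$, which contradicts $g(\infty)=-\infty$.
\end{proof}

\section{Drift in dimension one}

\subsection{Conditioning on the total winding}
We work under the assumptions of Theorem~\ref{thm:drift}. Let $M(h):=\E e^{hX}$, and let $h_*<0$ be the point where it is minimal. The density $\varphi^{(h)}(x):=e^{hx}\varphi(x)/M(h)$ has mean $m(h)$ and variance $\sigma_h^2$. On $(h_*,\infty)$, the mean increases from $0$ to $\infty$. Set
\[
R(h):=\theta\sum_j\frac{\varphi^{*j}(0)}{M(h)^j},\qquad F(K,h):=\rho\log M(h)-hK+\theta\sum_j\frac{\varphi^{*j}(0)}{jM(h)^j}.
\]
On the same interval, $R$ decreases from $\infty$ to $0$, and $R(0)=\rho_c$. For real $K\ge0$ define $h_K$ and $\nu$ by
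\begin{equation}\label{eq:hK}
R(h_K)+\frac K{m(h_K)}=\rho,\qquad\nu:=\frac K{\rho\,m(h_K)}.
\end{equation}
The solution $h_K$ is strictly increasing in $K$ and strictly decreasing in $\rho$. Since $\partial_hF(K,h_K)=0$, we have $\frac d{dK}F(K,h_K)=-h_K$.

Regard the term $k$ of $W_j$ in \eqref{eq:W} as the weight of a cycle with winding number $k$. Let $H_K$ be the total weight, divided by $N!$, of the configurations whose winding numbers sum to $K$. Replacing $\varphi$ by $\varphi^{(h)}$ multiplies the weight of each of them by $e^{hKL}M(h)^{-N}$.

Let $a_k:=\theta L\sum_j(\varphi^{(h)})^{*j}(kL)/j$, and let $Y_k$ take the value $j$ with probability proportional to the $j$-th term. For every $h>h_*$,
\begin{equation}\label{eq:HK}
H_K=e^{LF(K,h)}\sum_{(n_k)_{k\ne0}:\ \sum kn_k=K}\ \prod_{k\ne0}\frac{a_k^{n_k}}{n_k!}\cdot\P(T^0+Y=N).
\end{equation}
Here $T^0$ is the sum of a Poisson$(a_0)$ number of copies of $Y_0$, so that $\E T^0=LR(h)$. The variable $Y$ is the sum of $n_k$ copies of $Y_k$ for each $k\ne0$. All these copies are independent.

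The next estimates are uniform for $h$ in compact subsets of $(h_*,\infty)$. By the local limit theorem \cite[XVI.2]{Feller}, $(\varphi^{(h)})^{*j}$ is within $O(1/j)$ of the corresponding Gaussian density. Tilting further by $\pm j^{-1/2}$ gives
\[(\varphi^{(h)})^{*j}(x)\le Cj^{-1/2}e^{-|x-jm(h)|/\sqrt j}.\]
Consequently, as $L\to\infty$ and uniformly in $k\ge1$,
\begin{equation}\label{eq:ak}
a_k=\frac\theta k\big(1+O(L^{-1/3})\big),\qquad a_{-k}\le CLe^{-(h-h_*)kL}.
\end{equation}
For the first estimate, sum the Gaussian approximation over $|j-kL/m(h)|\le\sqrt{kL}\log^2(kL)$, and use the tail bound elsewhere. For the second, compare $\varphi^{(h)}$ with $\varphi^{(h_*)}$.

The same bounds show that $Y_k$, $k\ge1$, obeys a local central limit theorem with mean $kL/m(h)$ and variance $kL\sigma_h^2/m(h)^3$. They also show that it lies within $o(\sqrt{kL})$ of this Gaussian in the $L^1$ Wasserstein distance. The variable $T^0$ obeys the usual local central limit theorem.

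Consider the terms of the sum in \eqref{eq:HK} whose negative windings total $-n$, where $n\ge\max(0,-K)$. By \eqref{eq:ak}, they contribute at most
\begin{equation}\label{eq:neg}
(K+n+1)^C\big(CLe^{-(h-h_*)L}\big)^n.
\end{equation}
Summing over $n$ gives
\begin{equation}\label{eq:Hup}
H_K\le C(K+1)^Ce^{LF(K,h)}\quad(K\ge0),\qquad\sum_{K<0}H_K\le e^{LF(0,h)-cL}.
\end{equation}

\begin{lemma}\label{lem:K}
Let $L\to\infty$, let $0\le K\le L$ be an integer, and suppose that $h_K$ stays in a compact subset of $(h_*,\infty)$. Then $\log H_K=LF(K,h_K)+O(\log L)$. Given that the total winding is $K$, the non-zero windings are within $o(1)$, in total variation, of an Ewens$(\theta)$ cycle type on $K$ elements. With conditional probability tending to one, every cycle of winding $k$ has length within $N^{2/3}$ of $kL/m(h_K)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:HK} with $h=h_K$. By \eqref{eq:neg}, the terms with a negative winding contribute $O(e^{-cL})$ to the sum. If $K=0$, the local limit theorem for $T^0$ evaluates the remaining term. Let $K\ge1$. With $\theta/k$ in place of $a_k$, the products in \eqref{eq:HK} are $\binom{K+\theta-1}K$ times the Ewens probabilities of the partitions $k_1\ge k_2\ge\cdots$ of $K$.

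We use two standard properties of the Ewens law \cite{ABT}. First, $K/k_1$ and $\sum_i\sqrt{k_i/K}$ have bounded expectations. Second, the number of parts is a sum of independent Bernoulli variables with total mean $O(\log(K+1))$. By the second property, the product of the error factors in \eqref{eq:ak} tends to one in mean square.

Put $v^2:=\var(T^0)+KL\sigma_h^2/m(h)^3$. By \eqref{eq:hK}, the centerings of $T^0$ and of the $Y_{k_i}$ add up to $N$. Apply the local limit theorem to $Y_{k_1}$, and the Gaussian approximation to the other summands. By the first property,
\[\sqrt{2\pi}\,v\,\P(T^0+Y=N)\to1\]
in Ewens probability. This quantity is at most $C\sqrt{K/k_1}$, so it is bounded in $L^2$. The total variation statement and the estimate for $H_K$ follow.

For every $K\ge0$, and before conditioning on $T^0+Y=N$, a deviation of $N^{2/3}$ in some cycle length has probability $O(N^Ce^{-cN^{1/6}})$. This is negligible compared with $1/v$.
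\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
The function $K\mapsto F(K,h_K)$ is strictly concave, and its increment from $K-1$ to $K$ is $-\int_{K-1}^Kh_u\,du$. This increment is strictly increasing in $\rho$. Since $h_u=0$ exactly when $\rho=\rho_c+u/\mu$, it vanishes at a unique point $\rho_K$, which lies in $(\rho_c+\frac{K-1}\mu,\rho_c+\frac K\mu)$.

For $\rho\in(\rho_K,\rho_{K+1})$, the unique maximizer among the non-negative integers is therefore $K$. Large total windings are negligible by \eqref{eq:Hup} with $h=1$, and negative ones by \eqref{eq:Hup} with $h=h_0$. Lemma~\ref{lem:K} compares the finitely many other values. So the total winding equals $K$ with probability tending to one, and the lemma gives (i).

For (ii), Corollary~\ref{cor:optimal} lets us assume that $\rho=o(L)$. If $K\sim\mu\rho$, then $h_K\to0$, so $H_K=e^{o(N)}$ by Lemma~\ref{lem:K}. Applying \eqref{eq:Hup} with a small fixed $h$ of each sign, we see that the values with $|K-\mu\rho|>\eps\rho$ contribute at most $e^{-c_\eps N}$. So the total winding is $(\mu+o(1))\rho$ with probability tending to one. Now apply Lemma~\ref{lem:K} and the convergence of normalized Ewens cycle types to $\PD(\theta)$.
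\end{proof}

\subsection{A centered example}
\begin{proof}[Proof of Corollary~\ref{cor:counter}]
We choose integers $2=r_1<r_2<\cdots$, each dividing the next. Let $Y$ equal $1-r_n$ with probability $2^{-n}/r_n$ for each $n\ge1$, and equal $1$ otherwise. Put $X:=Y+G$, where $G$ is an independent standard Gaussian. Then $\E X=0$ and \eqref{eq:A} holds.

Define $X_n$ by replacing the values $1-r_i$, $i>n$, of $Y$ by $1$. It has mean $\mu=2^{-n}$ and satisfies the assumptions of Theorem~\ref{thm:drift}. For $L=r_{n+1}$, the jumps $X$ and $X_n$ define the same model.

Apply Theorem~\ref{thm:drift} to $X_n$ at the density $\rho=\rho_c+1/\mu$, where $\rho_c$ refers to $X_n$. Here $K=1$ and $h_K=0$. Take $L=r_{n+1}$ large enough, and $N=\lfloor\rho L\rfloor$. Then, with probability at least $1-1/n$, every entry of $\ell/N$ is within $1/n$ of the corresponding entry of $((1+\mu\rho_c)^{-1},0,0,\dots)$. After passing to a subsequence, it remains to bound $\mu\rho_c$ uniformly in $n$.

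Let $U$ be the renewal measure of the random walk with steps $X_n$. At every point, the Gaussian density is at most a constant times its integral over the surrounding interval of radius one. Hence $\rho_c\le C\,U([-1,1])$. Since $Y\le1$, the walk overshoots any level $x>0$ by at most $2$ with probability at least $\frac12$. By the strong Markov property, $U([-1,1])\le2U([x-1,x+3])$. By the renewal theorem \cite[XI.9]{Feller}, the right-hand side tends to $8/\mu$ as $x\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, \emph{Logarithmic combinatorial structures: a probabilistic approach}, European Mathematical Society, 2003.
\bibitem{BJR} A. Bellow, R. Jones and J. Rosenblatt, \emph{Almost everywhere convergence of convolution powers}, Ergodic Theory Dynam. Systems \textbf{14} (1994).
\bibitem{BLP} M. van den Berg, J. T. Lewis and J. V. Pul\'e, \emph{A general theory of Bose--Einstein condensation}, Helv. Phys. Acta \textbf{59} (1986).
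\bibitem{BU} V. Betz and D. Ueltschi, \emph{Spatial random permutations and Poisson--Dirichlet law of cycle lengths}, Electron. J. Probab. \textbf{16} (2011), 1173--1192.
\bibitem{BZ} L. V. Bogachev and D. Zeindler, \emph{Asymptotic statistics of cycles in surrogate-spatial permutations}, Comm. Math. Phys. \textbf{334} (2015).
\bibitem{EP} D. Elboim and R. Peled, \emph{Limit distributions for Euclidean random permutations}, Comm. Math. Phys. \textbf{369} (2019); arXiv:1712.03809.
\bibitem{Feller} W. Feller, \emph{An introduction to probability theory and its applications}, vol.~II, second edition, Wiley, 1971.
\bibitem{HH} A. Hammond and T. Helmuth, \emph{Directed spatial permutations on asymmetric tori}, arXiv:2306.03064.
\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik, \emph{Independent and stationary sequences of random variables}, Wolters-Noordhoff, 1971.
\bibitem{KVZ} W. K\"onig, Q. Vogel and A. Zass, \emph{Off-diagonal long-range order for the free Bose gas via the Feynman--Kac formula}, 2025.
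\bibitem{Perman} M. Perman, \emph{Order statistics for jumps of normalised subordinators}, Stochastic Process. Appl. \textbf{46} (1993).
\bibitem{Pitman} J. Pitman, \emph{Poisson--Kingman partitions}, IMS Lecture Notes Monogr. Ser. \textbf{40} (2003).
\bibitem{Sun} W. Sun, \emph{Macroscopic Feynman cycles and Poisson--Kingman universality in Bose condensation}, arXiv:2607.04264.
\bibitem{Suto} A. S\"ut\H o, \emph{Percolation transition in the Bose gas II}, J. Phys. A \textbf{35} (2002).
\bibitem{Vogel} Q. Vogel, \emph{Fluctuations for the critical free Bose gas}, arXiv:2605.09180.
\end{thebibliography}

\end{document}
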